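# A four-sphere characterization of Gurariy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Lima and Nygaard proved that a Banach space is a Gurariy space if and only if it is an almost isometric ideal in every superspace. We show that it suffices to test three-dimensional subspaces of a single superspace. In fact it suffices to preserve four distances in the real case, and three in the complex case. These numbers are optimal. We also show that, for Gurariy spaces, their local reflexivity theorem holds for every Hahn–Banach extension operator and every reflexive space of functionals.

## 1. Background and results

Spaces are Banach spaces over $\mathbb K=\mathbb R$ or $\mathbb C$, not necessarily separable. We write $B^*$ for the unit ball of $X^*$ with the weak\* topology, and regard $X$ as a subspace of $C(B^*)$. An *$\varepsilon$-isometry* is a linear map $T$ with
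$$(1+\varepsilon)^{-1}\|e\|\le\|Te\|\le(1+\varepsilon)\|e\|.$$

A space $X$ is *Gurariy* if, for all finite-dimensional $E\subset F$ and all $\varepsilon>0$, every isometric embedding $E\to X$ extends to an $\varepsilon$-isometry $F\to X$. It is *strong Gurariy* if this holds with $\varepsilon=0$. It is *Lindenstrauss* if $X^*$ is isometric to an $L_1$-space.

A subspace $X\subset Y$ is an *almost isometric ideal* (ai-ideal) if, for every finite-dimensional $E\subset Y$ and $\varepsilon>0$, some $\varepsilon$-isometry $E\to X$ fixes $E\cap X$ pointwise. We call $X$ an *$n$-ai-ideal* if this is required only for $\dim E\le n$. A *Hahn–Banach extension operator* is a linear isometry $\varphi:X^*\to Y^*$ with $(\varphi f)|_X=f$ for all $f$.

### Previous results

Abrahamsen, Lima and Nygaard [1] proved two theorems for real spaces.

* **[1, Theorem 4.3].** $X$ is Gurariy if and only if it is an ai-ideal in every superspace.
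* **[1, Theorem 1.4].** If $X$ is an ai-ideal in $Y$, there is *some* Hahn–Banach extension operator $\varphi$ such that the local $\varepsilon$-isometries $T$ can be chosen with $f(Te)=(\varphi f)(e)$ for all $f$ in a prescribed *finite-dimensional* subspace of $X^*$.

Several other characterizations of Gurariy spaces are known. It suffices to test rational pairs $E\subset F$ (Garbulińska–Kubiś [6]), or to add one vector at a time (Ben Yaacov–Henson [5]). The property is determined by the separable ai-ideals (Bandyopadhyay–Dutta–Sensarma [3]). Rao [14] gave a criterion for separable spaces with nonseparable dual, using all their embeddings into a $C(K)$-space. Martínez Vañó and Rueda Zoca [13] extended [1, Theorem 4.3] to higher cardinals. Among separable real Lindenstrauss spaces, the Gurariy space is characterized by the weak\* density of $\operatorname{ext}B^*$ in $B^*$ (Lusky [12], Lindenstrauss–Olsen–Sternfeld [11]).

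All these criteria involve subspaces of arbitrarily large dimension. To my knowledge, no criterion of bounded dimension was known. Lindenstrauss spaces do have such criteria: the intersection property for four balls in the real case [10], and for three balls in the complex case [8]. We show that replacing balls by spheres gives exactly the Gurariy spaces.

### New results

For $x_1,x_2\in X$, define the *test set*
$$
\tau(x_1,x_2)=\begin{cases}\{0,\ x_1,\ x_2,\ -x_1-x_2\},&\mathbb K=\mathbb R,\\ \{0,\ x_1,\ x_2\},&\mathbb K=\mathbb C.\end{cases}
$$
In the real case, its translates are the sets consisting of three points and their centroid.

**Theorem A.** *For a real or complex Banach space $X$, the following are equivalent.*

**(a)** *$X$ is Gurariy.*

**(b)** *$X$ is a 3-ai-ideal in every superspace.*

**(c)** *$X$ is a 3-ai-ideal in $C(B^*)$.*

**(d)** *For all $x_1,x_2\in X$, $y\in C(B^*)$ and $\varepsilon>0$, there is $x\in X$ with*
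$$\big|\,\|x-c\|-\|y-c\|\,\big|<\varepsilon\qquad\text{for all }c\in\tau(x_1,x_2).$$

**(e)** *Every superspace $Y$ admits a Hahn–Banach extension operator. Moreover, for **every** such operator $\varphi$, every finite-dimensional $E\subset Y$, every **reflexive** subspace $G\subset X^*$ and every $\varepsilon>0$, there is an $\varepsilon$-isometry $T:E\to X$ with*
$$Te=e\quad(e\in E\cap X),\qquad f(Te)=(\varphi f)(e)\quad(e\in E,\ f\in G).\tag{1}$$

This strengthens both directions of [1, Theorem 4.3]. Condition (e) also strengthens [1, Theorem 1.4] for Gurariy spaces.

**Corollary B.** *In the definition of a Gurariy space, it suffices to consider $\dim F\le3$.*

Indeed, the restricted definition, applied to the pairs $E\cap X\subset E$, gives (b).

**Theorem C (sharpness).**

1. *Over either field, $C_0(0,1]$ is a 2-ai-ideal in every superspace but is not Gurariy. Thus dimension two does not suffice in (b) or (c), and two centres do not suffice in (d).*
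2. *There is a real non-Gurariy space $X$ such that any three spheres with centres in $X$ that meet in a superspace also meet in $X$. Thus four centres are needed over $\mathbb R$.*
3. *There is a real space $X$ such that isometric embeddings $E\to X$ extend isometrically to every $F\supset E$ with $\dim F\le3$, but not always when $\dim F=4$. Thus Corollary B fails for strong Gurariy spaces.*
4. *For general ai-ideals, [1, Theorem 1.4] extends neither to every $\varphi$ nor to reflexive $G$.*

The main implication is (d)⇒(e). Section 3 shows that (d) makes $X$ Lindenstrauss. Section 4 uses the edges of $B^*$ to show that $\operatorname{ext}B^*$ is dense. Section 5 deduces (e).

## 2. Standard tools

Balls $B(c_i,r_i)$ in $X$ have the *weak intersection property* (WIP) if, for every $s\in B^*$, there is a scalar $t$ with $|t-s(c_i)|\le r_i$ for all $i$. Over $\mathbb R$ this is equivalent to $\|c_i-c_j\|\le r_i+r_j$ for all $i,j$. The balls *almost intersect* if $\bigcap_iB(c_i,r_i+\varepsilon)\ne\emptyset$ for every $\varepsilon>0$.

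We use the principle of local reflexivity and the following classical results.

**(F1)** A real space in which any four balls with the WIP intersect is Lindenstrauss [10, Theorem 6.1]. So is a complex space in which any three balls with the WIP intersect [8, Appendix].

**(F2)** A 1-complemented subspace of an $L_1$-space is isometric to an $L_1$-space. The bidual of a Lindenstrauss space is 1-injective, so a Lindenstrauss space admits a Hahn–Banach extension operator for every superspace. See [7].

**(F3)** The extreme points of the unit ball of an $L_1$-space are the unimodular multiples of normalized indicators of atoms. Hence, if $X$ is Lindenstrauss, each $p\in\operatorname{ext}B^*$ has a coordinate functional $\chi_p\in X^{**}$. For pairwise non-proportional extreme points $p_1,\dots,p_N$, we have $\chi_{p_i}(p_j)=\delta_{ij}$ and
$$X^*=\mathbb Kp_1\oplus_1\cdots\oplus_1\mathbb Kp_N\oplus_1\bigcap_i\ker\chi_{p_i}.$$

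The next two lemmas are routine consequences of local reflexivity. For the second, compare [4].

**Lemma 1.** *In (F1), "intersect" may be replaced by "almost intersect".*

*Proof.* Let $B(z_i,r_i)$ be four (respectively three) balls in $X^{**}$ with the WIP. Local reflexivity gives a net $T_\alpha:\operatorname{span}\{z_i\}\to X$ with $\|T_\alpha\|\le1+\delta_\alpha$, $0<\delta_\alpha\to0$, and $T_\alpha z_i\to z_i$ weak\*.

By Hahn–Banach, the balls $B(T_\alpha z_i,(1+\delta_\alpha)r_i)$ have the WIP in $X$. Choose $x_\alpha\in X$ with $\|x_\alpha-T_\alpha z_i\|\le(1+\delta_\alpha)r_i+\delta_\alpha$ for all $i$. A weak\* cluster point of $(x_\alpha)$ lies in every $B(z_i,r_i)$.

By (F1), $X^{***}$ is an $L_1$-space. By (F2), so is $X^*$. ∎

**Lemma 2.** *Let $E_0\subset E$ be finite-dimensional, and let $R:E\to X^{**}$ be linear with $R(E_0)\subset X$. Let $G\subset X^*$ be reflexive and $\delta>0$. Then there is $T:E\to X$ with $\|T\|\le\|R\|+\delta$, $T|_{E_0}=R|_{E_0}$, and $f(Te)=(Re)(f)$ for all $e\in E$, $f\in G$.*

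*Proof.* Local reflexivity gives a net $T_\alpha:E\to X$ agreeing with $R$ on $E_0$, with $\|T_\alpha\|\le\|R\|+\delta/2$ and $T_\alpha e\to Re$ weak\*.

Let $q:X^{**}\to G^*$ be restriction. The adjoint of $q|_X$ is the inclusion $G=G^{**}\to X^*$, so $q|_X$ is onto. Also $qT_\alpha\to qR$ weakly in $L(E,G^*)$. By Mazur's theorem, $\|qT'-qR\|$ is arbitrarily small for suitable convex combinations $T'$ of the $T_\alpha$.

The operator $qT'-qR$ vanishes on $E_0$. Lift it through $q|_X$ on a fixed basis of $E$ extending a basis of $E_0$. By the open mapping theorem, for suitable $T'$ we obtain a lift $W:E\to X$ with $W|_{E_0}=0$ and $\|W\|<\delta/2$. Put $T=T'-W$. ∎

## 3. Condition (d) makes $X$ Lindenstrauss

**Lemma 3.** *Assume (d). Then $\dim X\ge2$. Moreover, finitely many balls with the WIP almost intersect whenever their centres lie in a translate of a test set.*

*Proof.* If $X=\{0\}$, then $y=1$ violates (d). Suppose $X=\mathbb Ke$ with $\|e\|=1$. The function $y(s)=1-|s(e)|$ has distance $1$ from each of $0,e,-e$. No $x\in X$ approximates these three distances, because $\|x+e\|^2+\|x-e\|^2=2\|x\|^2+2$.

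For the second assertion, translate the centres $c_i$ into a test set and fix $\varepsilon>0$. For each $s\in B^*$, choose a scalar $t_s$ with $|t_s-s(c_i)|\le r_i$ for all $i$. Then $|t_s-s'(c_i)|<r_i+\varepsilon$ for all $s'$ near $s$. A partition of unity gives $y\in C(B^*)$ with $\|y-c_i\|\le r_i+\varepsilon$ for all $i$. Now apply (d). ∎

**Proposition 4.** *If (d) holds, then $X$ is Lindenstrauss.*

*Proof.* Any three points lie in a translate of a test set. So any three balls with the WIP almost intersect, and Lemma 1 settles the complex case.

Let $\mathbb K=\mathbb R$. We must pass from our special quadruples of centres to arbitrary ones. Steps 1 and 2 follow Lima's duality method [8, 9].

*Step 1. For all $f,g\in X^*$ there is $z\in X^*$ such that*
$$\|f\|=\|f-z\|+\|z\|,\qquad \|g\|=\|g+z\|+\|z\|,\qquad \|f+g\|=\|f-z\|+\|g+z\|.\tag{2}$$

Put $(h_1,h_2,h_3)=(f,g,-f-g)$ and $2M=\sum\|h_i\|$. The set
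$$C=\{(a+z,\ b-z,\ -a-b):\|a\|+\|b\|+\|z\|\le M\}$$
is convex and weak\* compact in $(X^3)^*$. If $h\notin C$, separation gives $c_1,c_2,c_3\in X$ with $\sum h_i(c_i)>Md$, where $d=\max\|c_i-c_j\|$.

The three balls $B(c_i,d/2)$ almost intersect. So for each $\varepsilon>0$ there is $x\in X$ with
$$\sum h_i(c_i)=\sum h_i(c_i-x)\le2M(d/2+\varepsilon).$$
This is a contradiction for small $\varepsilon$.

Hence $h\in C$. For the corresponding $a,b,z$,
$$2M=\|a+z\|+\|b-z\|+\|a+b\|\le2(\|a\|+\|b\|+\|z\|)\le2M.$$
All three triangle inequalities are therefore equalities, which is (2).

*Step 2. If $X$ is not Lindenstrauss, there are $f_0,\dots,f_3\in X^*$ with*
$$\sum f_i=0,\qquad\|f_i\|=1,\qquad\|f_i+f_j\|=2\quad(i\ne j).\tag{3}$$

By Lemma 1, there are four pairwise intersecting balls $B(c_i,r_i)$, $0\le i\le3$, that do not almost intersect. Their product has positive distance from the diagonal of $X^4$. Separation and scaling give functionals with
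$$\sum f_i=0,\qquad\Phi(f):=\sum\big(f_i(c_i)-r_i\|f_i\|\big)\ge1.$$
These conditions define a weak\* closed set. By weak\* compactness, choose a member minimizing $\sum\|f_i\|$.

For $i\ne j$, apply Step 1 to $f_i,f_j$, and replace them by $f_i-z,\ f_j+z$. The sum remains zero, and $\Phi$ changes by
$$(r_i+r_j)\|z\|-z(c_i-c_j)\ge0.$$
The total norm decreases by $2\|z\|$, so $z=0$ by minimality. Thus $\|f_i+f_j\|=\|f_i\|+\|f_j\|$.

For $\{i,j,k,l\}=\{0,1,2,3\}$ we have $f_i+f_j=-(f_k+f_l)$, and hence $\|f_i\|+\|f_j\|=\|f_k\|+\|f_l\|$. These equations force all four norms to be equal. They are nonzero because $\Phi(f)\ge1$. Rescaling gives (3).

*Step 3. No functionals satisfy (3).*

Suppose they do, and put $\delta=1/10$. For $j=1,2,3$, choose $u_j\in X$ with $\|u_j\|\le1$ and $(f_0+f_j)(u_j)>2-\delta$. By (3),
$$f_i(u_j)>1-\delta\quad(i\in\{0,j\}),\qquad f_i(u_j)<-1+\delta\quad(i\notin\{0,j\}).$$
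Define
$$w_0=u_1+u_2+u_3,\qquad w_j=6u_j-w_0\quad(j=1,2,3).$$
Then $w_0$ is the centroid of $w_1,w_2,w_3$. Also $\|w_j-w_0\|\le8$ and $\|w_j-w_k\|\le12$ for $j,k\ge1$. So the balls with these centres and radii $2,6,6,6$ have the WIP.

By Lemma 3, some $x\in X$ satisfies $\|x-w_0\|\le2+\delta$ and $\|x-w_j\|\le6+\delta$ for $j\ge1$. On the other hand, $f_0(w_0)>3(1-\delta)$ and $f_j(w_j)>7(1-\delta)$ for $j\ge1$. Therefore
$$24(1-\delta)<\sum_{i=0}^3f_i(w_i)=\sum_{i=0}^3f_i(w_i-x)\le20+4\delta.$$
This is false for $\delta=1/10$. ∎

## 4. Edges and the density of extreme points

Choquet's lemma says that slices form a neighbourhood base at an extreme point. At a point of an edge, intersections of two slices do the same. This is why a test of bounded dimension suffices.

**Lemma 5.** *Suppose that $p\ne q$ and that the segment $[p,q]$ is a face of $B^*$. Let $m\in[p,q]$, and let $V$ be an open neighbourhood of $m$ in $B^*$. Then there are $x_1,x_2\in X$ and $\eta>0$ such that*
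$$\{s\in B^*:\operatorname{Re}s(x_i)>\operatorname{Re}m(x_i)-4\eta\ \text{ for }i=1,2\}\subset V.\tag{4}$$

*Proof.* Choose a continuous real affine function $v$ on $B^*$ with $v(m)=0$ and $v(p)\ne v(q)$. Consider the compact sets
$$A_1=\{s\in B^*\setminus V:v(s)\ge0\},\qquad A_2=\{s\in B^*\setminus V:v(s)\le0\}.$$

Suppose $m\in\overline{\operatorname{conv}}A_1$. Then $m$ is the barycentre of a Radon probability measure on $A_1$. A measure whose barycentre lies in a closed face is concentrated on that face. But $v>0$ on $A_1\cap[p,q]$, since $m$ is the only zero of $v$ on the segment and $m\in V$. Integrating gives $v(m)>0$, a contradiction. Likewise $m\notin\overline{\operatorname{conv}}A_2$.

Strict separation now gives $x_1,x_2\in X$ and $\eta>0$ with $\operatorname{Re}s(x_i)\le\operatorname{Re}m(x_i)-4\eta$ for $s\in A_i$. (Take $x_i=0$ if $A_i$ is empty.) Since $A_1\cup A_2=B^*\setminus V$, we obtain (4). ∎

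**Proposition 6.** *If (d) holds, then $\operatorname{ext}B^*$ is dense in $B^*$.*

*Proof.* By Proposition 4, $X$ is Lindenstrauss. Let $\Sigma$ be the closure of $\operatorname{ext}B^*$.

*Step 1. If $p,q$ are non-proportional extreme points, then $[p,q]\subset\Sigma$.*

By (F3), $\|\chi_p+\chi_q\|=1$ and $[p,q]=\{s\in B^*:(\chi_p+\chi_q)(s)=1\}$. So $[p,q]$ is a face. Fix $m\in[p,q]$ and an open neighbourhood $V$ of $m$, and take $x_1,x_2,\eta$ from Lemma 5.

Put $M=\max\|x_i\|$. Choose $L>2M$ so large that
$$|L-t|\le L-\operatorname{Re}t+\eta\qquad(|t|\le M).$$
Choose a continuous $y:B^*\to[0,L]$ with $y(m)=L$ that vanishes outside
$$\{s:|s(x_i)-m(x_i)|<\eta\text{ for }i=1,2\}.$$
If $y(s)=0$, then $|y(s)-s(x_i)|\le M\le L-\operatorname{Re}m(x_i)$. Otherwise, convexity gives
$$|y(s)-s(x_i)|\le\max\{M,\ |L-s(x_i)|\}\le L-\operatorname{Re}m(x_i)+2\eta.$$
Since $\|y\|=L$, condition (d) supplies $x\in X$ with
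$$\|x\|>L-\eta,\qquad\|x-x_i\|<L-\operatorname{Re}m(x_i)+3\eta\quad(i=1,2).$$
Choose $s\in\operatorname{ext}B^*$ with $s(x)=\|x\|$. Then
$$\operatorname{Re}s(x_i)\ge\|x\|-\|x-x_i\|>\operatorname{Re}m(x_i)-4\eta\quad(i=1,2).$$
By (4), $s\in V$. Hence $m\in\Sigma$.

*Step 2. $\Sigma$ is convex.*

Let $p$ be extreme and put $O_p=\{\theta p:|\theta|=1\}$. Since $\dim X\ge2$, there is an extreme point $p'\notin O_p$. The points of $(p,p']$ lie in $\Sigma$ and outside the compact set $O_p$. So they lie in the closure of $\operatorname{ext}B^*\setminus O_p$, and hence so does $p$.

Step 1 and continuity now give $(p+q)/2\in\Sigma$ for all extreme $p,q$, proportional or not. By continuity again, the closed set $\Sigma$ is midpoint convex, hence convex.

The Krein–Milman theorem gives $\Sigma=B^*$. ∎

## 5. Local reflexivity and the proof of Theorem A

For a finite-dimensional $E_0\subset X$, consider the following condition.

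**(∗)** For every $\lambda\in E_0^*$ with $\|\lambda\|\le1$ and every $\delta>0$, there are infinitely many pairwise non-proportional $p\in\operatorname{ext}B^*$ with $\|p|_{E_0}-\lambda\|<\delta$.

**Proposition 7.** *Let $X$ be Lindenstrauss and $Y\supset X$. Let $E\subset Y$ be finite-dimensional, and suppose that $E_0=E\cap X$ satisfies (∗). Then, for every Hahn–Banach extension operator $\varphi$, every reflexive $G\subset X^*$ and every $\varepsilon>0$, some $\varepsilon$-isometry $T:E\to X$ satisfies (1).*

*Proof.* Define $S:E\to X^{**}$ by $(Se)(f)=(\varphi f)(e)$. This is a contraction fixing $E_0$. We make it almost isometric by changing finitely many atomic coordinates on which $G$ is small.

Fix $0<\delta<1/5$. Choose $g_1,\dots,g_N$ in the unit ball of $E^*$ with $\max_i|g_i(e)|\ge(1-\delta)\|e\|$ for all $e\in E$.

For any sequence $(q_n)$ of pairwise non-proportional extreme points, $f\mapsto(\chi_{q_n}(f))_n$ is a contraction $G\to\ell_1$. It is compact, since $G$ is reflexive and $\ell_1$ has the Schur property. Hence $\|\chi_{q_n}|_G\|\to0$. Using (∗), we can therefore choose successively pairwise non-proportional extreme points $p_1,\dots,p_N$ with
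$$\|p_i|_{E_0}-g_i|_{E_0}\|<\delta,\qquad\|\chi_{p_i}|_G\|<\delta/N.$$
By Hahn–Banach, there are $h_i\in E^*$ and $\psi_i\in X^{**}$ with
$$h_i|_{E_0}=p_i|_{E_0},\quad\|h_i-g_i\|<\delta,\qquad\psi_i|_G=\chi_{p_i}|_G,\quad\|\psi_i\|<\delta/N.$$
Put $d_i(e)=h_i(e)-(Se)(p_i)$. Then $d_i|_{E_0}=0$ and $\|d_i\|\le3$. Define
$$S_1e=Se+\sum_id_i(e)\chi_{p_i},\qquad Re=S_1e-\sum_id_i(e)\psi_i.$$

We have $(S_1e)(p_i)=h_i(e)$, and $S_1e$ agrees with $Se$ on $\bigcap_i\ker\chi_{p_i}$. By (F3), $\|S_1\|\le1+\delta$. Since $\|R-S_1\|\le3\delta$,
$$\|R\|\le1+4\delta,\qquad\max_i|(Re)(p_i)|\ge(1-5\delta)\|e\|.$$
Moreover, $R$ fixes $E_0$, and $(Re)(f)=(\varphi f)(e)$ for $f\in G$.

Apply Lemma 2 to $R$ and the reflexive space $G+\operatorname{span}\{p_1,\dots,p_N\}$. The resulting operator $T$ satisfies (1) and $p_i(Te)=(Re)(p_i)$. Therefore
$$(1-5\delta)\|e\|\le\|Te\|\le(1+5\delta)\|e\|.$$
Take $\delta$ sufficiently small. ∎

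**Proof of Theorem A.**

(a)⇒(b). Extend the inclusion $E\cap X\to X$ to an $\varepsilon$-isometry on $E$.

(b)⇒(c). This is immediate.

(c)⇒(d). Apply (c) to $E=\operatorname{span}\{x_1,x_2,y\}$ with sufficiently small distortion, and put $x=Ty$.

(d)⇒(e). By Propositions 4 and 6, $X$ is Lindenstrauss and $\operatorname{ext}B^*$ is dense. Extension operators exist by (F2).

To verify (∗), consider $\{s\in B^*:\|s|_{E_0}-\lambda\|<\delta\}$. This set is open, and by Hahn–Banach it contains a point of norm less than one. It therefore remains nonempty and open after finitely many sets $O_p$ are removed. By density, it contains infinitely many pairwise non-proportional extreme points. Now Proposition 7 gives (e).

(e)⇒(a). Let $E\subset F$ be finite-dimensional and $u:E\to X$ isometric. The pushout
$$Y=(X\oplus_1F)/\{(ue,-e):e\in E\}$$
contains $X$ and $F$ isometrically and identifies $e$ with $ue$. Apply (e) to the subspace $F\subset Y$. ∎

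## 6. Sharpness

We use a version of the iterated pushout construction of Avilés, Cabello Sánchez, Castillo, González and Moreno [2].

**Lemma 8.** *Let $\mathcal C$ be a set of finite-dimensional pairs $E\subset F$. Suppose that, for each such pair, every contraction $E\to Z$ extends to a contraction $F\to Z$. Then $Z$ is 1-complemented in a space $X$ with the following property. For each pair in $\mathcal C$, every contraction $u:E\to X$ has a linear extension $\bar u:F\to X$ with*
$$\|\bar uf\|=\inf_{e\in E}\big(\|ue\|+\|f-e\|\big)\qquad(f\in F).\tag{5}$$
*In particular, $\bar u$ is isometric whenever $u$ is.*

*Proof.* Suppose that $P:W\to Z$ is a contractive projection and $u:E\to W$ is a contraction. The space
$$W'=(W\oplus_1F)/\{(ue,-e):e\in E\}$$
contains $W$ isometrically. The map $\bar uf=[(0,f)]$ extends $u$ and satisfies (5). If $v:F\to Z$ is a contractive extension of $Pu$, then $[(w,f)]\mapsto Pw+vf$ is a contractive projection extending $P$.

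Well-order all triples $(E,F,u)$ with $u$ mapping into $W$, and perform this step for each, taking completed unions at limit stages. Call the result $W^+$. Starting from $Z$, iterate $W\mapsto W^+$ through $\omega_1$ stages, again taking completed unions at limits. The final union $X$ is complete and projects contractively onto $Z$. Each finite-dimensional subspace of $X$ lies in some stage, which gives the required extensions. ∎

**Proof of Theorem C.**

**(1)** The space $X=C_0(0,1]$ is Lindenstrauss. The extreme points of $B^*$ are the functionals $\theta\delta_t$ with $|\theta|=1$ and $0<t\le1$.

Let $\|x\|=1$. The range of $|x|$ contains $(0,1]$, by connectedness. So for $|\lambda|\le1$ and $\delta>0$, the set of $t$ with $\big||x(t)|-|\lambda|\big|<\delta$ is nonempty and open, hence infinite. Choosing suitable $\theta$ shows that every subspace of dimension at most one satisfies (∗).

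If $E\subset Y$ has dimension at most two, then either $E\subset X$ or $\dim(E\cap X)\le1$. By (F2) and Proposition 7, $X$ is a 2-ai-ideal in $Y$. In particular, distances from $y\in Y$ to finitely many collinear points of $X$ can be approximated in $X$.

However, the closure of $\operatorname{ext}B^*$ is $\operatorname{ext}B^*\cup\{0\}\ne B^*$. By Theorem A and Proposition 6, $X$ is not Gurariy.

**(2)** For $r\in(0,\infty)^3$, let $F_r$ be $\mathbb R^3$ with norm $\sum r_i|t_i|$, and let $E_r=\{t:\sum t_i=0\}$. We check that $Z=\ell_1^3$ satisfies the hypothesis of Lemma 8 for these pairs.

A contraction $E_r\to Z$ has the form $t\mapsto\sum t_iz_i$, where $\|z_i-z_j\|\le r_i+r_j$. Let $m$ be the coordinatewise median of $z_1,z_2,z_3$, and put $d_i=\|z_i-m\|$. Then $d_i+d_j=\|z_i-z_j\|$ for $i\ne j$.

If $d_i\le r_i$ for all $i$, put $z=m$. If $d_i>r_i$ for some $i$, obtain $z$ by moving $m$ a distance $d_i-r_i$ towards $z_i$. In both cases $\|z-z_j\|\le r_j$ for all $j$. Thus $t\mapsto\sum t_i(z_i-z)$ is a contractive extension.

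Let $X$ be given by Lemma 8. The space $\ell_1^3$ is not Lindenstrauss, since its dual ball has eight extreme points rather than six. By (F2), $X$ is not Lindenstrauss, and so it is not Gurariy.

Now let $x_1,x_2,x_3\in X$ and $y\in Y\setminus X$, where $Y\supset X$. Put $r_i=\|y-x_i\|$. The map $v(t)=\sum t_i(x_i-y)$ is a contraction $F_r\to Y$, and its restriction $u$ to $E_r$ takes values in $X$. The extension $\bar u$ has the form $\bar u(t)=\sum t_i(x_i-x)$ for some $x\in X$.

By (5), $\|vt\|\le\|\bar ut\|\le\|t\|$. At the three coordinate vectors, this gives $\|x-x_i\|=r_i$.

**(3)** Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Put $I=\mathbb N\cup\{a,b\}$, with two new points $a,b$, and define
$$Z=\Big\{z\in\ell_\infty(I):\lim_{\mathcal U}z(k)=\tfrac12\big(z(a)+z(b)\big)\Big\}.$$

*Claim. If $\dim E\le2$ and $E\subset F$, every contraction $E\to Z$ extends to a contraction $F\to Z$.*

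Let $D$ be the unit ball of $E^*$. A contraction $E\to Z$ is a family $(\lambda_i)_{i\in I}$ in $D$ with
$$\lim_{\mathcal U}\lambda_k=m:=\tfrac12(\lambda_a+\lambda_b).$$
We need extensions $\tilde\lambda_i\in F^*$ of norm at most one satisfying the same relation.

If $\lambda_a=\lambda_b$, extend each $\lambda_k$ by Hahn–Banach, and put $\tilde\lambda_a=\tilde\lambda_b=w^*\text{-}\lim_{\mathcal U}\tilde\lambda_k$.

Otherwise $m$ is not extreme in $D$. Since $\dim E^*\le2$, either $m$ is interior to $D$, or $D$ coincides near $m$ with a half-plane. So there is $\rho>0$ with $m+\rho(\lambda-m)/\|\lambda-m\|\in D$ for all $\lambda\in D\setminus\{m\}$. Hence we can write
$$\lambda_k=(1-t_k)m+t_k\mu_k,\qquad\mu_k\in D,\qquad t_k=\min\{1,\|\lambda_k-m\|/\rho\}.$$
Extend $\lambda_a,\lambda_b$ and the $\mu_k$ by Hahn–Banach, and put
$$\tilde\lambda_k=(1-t_k)\tfrac12(\tilde\lambda_a+\tilde\lambda_b)+t_k\tilde\mu_k.$$
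Since $\lim_{\mathcal U}t_k=0$, the claim follows.

Apply Lemma 8 to $Z$ and all pairs with $\dim E\le2$ and $\dim F\le3$, taken up to isometry. The resulting space $X$ has the isometric extension property whenever $\dim F\le3$.

To see that this fails in dimension four, let $E\subset Z$ be spanned by
$$c=\big((\cos\tfrac1k)_k;\,1,1\big),\qquad s=\big((\sin\tfrac1k)_k;\,0,0\big),\qquad w=(0;\,1,-1).$$
Let $y=\mathbf 1_{\mathbb N}\notin Z$ and $F=E+\mathbb Ry\subset\ell_\infty(I)$. The elements
$$e_k=\cos(\tfrac1k)\,c+\sin(\tfrac1k)\,s,\qquad e_a=\tfrac12(c+w),\qquad e_b=\tfrac12(c-w)$$
of $E$ satisfy $e_j(j)=1>\sup_{i\ne j}|e_j(i)|$. So for each $j\in I$ and all sufficiently large $L$, we have $\|Le_j\pm y\|=L\pm y(j)$.

Suppose the inclusion $E\to X$ extended isometrically to $F$. Composing with the projection onto $Z$ would give a contraction $T:F\to Z$ fixing $E$. Then $L\pm(Ty)(j)\le L\pm y(j)$ for every $j$ and large $L$. Hence $Ty=y\notin Z$, a contradiction.

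**(4)** For $p=1,2$, the space $X=\ell_p$ is an ai-ideal in $Y=\ell_p\oplus_p\mathbb K$. Indeed, the maps $(x,t)\mapsto x+te_n$ fix $X$ and are asymptotically isometric on each finite-dimensional subspace.

For $p=1$, take $(\varphi f)(x,t)=f(x+te_1)$, $G=\mathbb Ke_1^*$ and $E=\operatorname{span}\{(e_1,0),(0,1)\}$. If $T$ satisfies (1) and $\|T\|\le1+\varepsilon$, then $T(0,1)$ has first coordinate $1$. So $\|T(-e_1,1)\|\le\varepsilon$, although $\|(-e_1,1)\|=2$. Thus this $\varphi$ admits no suitable $T$ for small $\varepsilon$.

For $p=2$, the only Hahn–Banach extension operator is $(\varphi f)(x,t)=f(x)$. With $G=X^*$, condition (1) forces $T(0,1)=0$. ∎

I do not know whether exact extension for $\dim F\le4$ characterizes strong Gurariy spaces.
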